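# A short proof of the criterion for deterministic thinning of finite Poisson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Holroyd and Soo determined when a Poisson process on a set of finite volume can be thinned, with no extra randomness, to a Poisson process of lower intensity. We give a short, self-contained proof of their theorem. It has one lemma: a single sum modulo 1 can select the whole set of retained points, provided that at least one point is deleted. The construction uses no property of the Poisson distribution, so it also gives the exact criterion for arbitrary laws of the number of points.

## 1. Introduction

Fix a Borel set $S\subset\mathbb R^d$ with Lebesgue measure $\mathcal LS\in(0,\infty)$, and let $\nu$ be the uniform probability measure on $S$. All our point processes are almost surely finite and simple. We regard them as random finite subsets of $S$, with the usual $\sigma$-field generated by the numbers of points in Borel sets.

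**Theorem 1** (Angel, Holroyd and Soo [1]). *Let $\lambda>\mu>0$, and let $\Pi$ be a homogeneous Poisson process of intensity $\lambda$ on $S$. Let $X$ and $Y$ be Poisson random variables with means $\lambda\,\mathcal LS$ and $\mu\,\mathcal LS$. The following are equivalent.*

*(i) There is a measurable function $f$ such that $f(\Pi)$ is a homogeneous Poisson process of intensity $\mu$ on $S$, and $f(\Pi)\subseteq\Pi$ almost surely.*

*(ii) There is an integer $k\ge0$ such that*
$$\mathbb P(X=k)\le \mathbb P(Y=k)\quad\text{and}\quad \mathbb P(X\le k+1)\le \mathbb P(Y\le k).$$

*(iii) There is no integer $k\ge 0$ such that*
$$\mathbb P(X=k+1)> \mathbb P(Y=k+1)\quad\text{and}\quad \mathbb P(X\le k+1)> \mathbb P(Y\le k).$$

Let $Q_n$ be the law of the set $\{x_1,\dots,x_n\}$, where the $x_i$ are independent with law $\nu$. By the standard description of Poisson processes [5], $\Pi$ has law $\sum_n\mathbb P(X=n)\,Q_n$. So the equivalence of (i) and (iii) will be a special case of the following statement.

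**Theorem 2.** *Let $X$ and $Y$ be any random variables with values in $\{0,1,2,\dots\}$. Put $p_n=\mathbb P(X=n)$ and $q_n=\mathbb P(Y=n)$, and let $\Pi$ have law $\sum_n p_nQ_n$. There is a measurable $f$ such that $f(\Pi)$ has law $\sum_n q_nQ_n$ and $f(\Pi)\subseteq\Pi$ almost surely if and only if every $n\ge0$ satisfies at least one of*
$$(\mathrm A_n)\quad p_n\le q_n,\qquad\qquad (\mathrm B_n)\quad \mathbb P(X\le n)\le\mathbb P(Y<n).$$

### Previous work

Deterministic thinnings were constructed on $\mathbb R$ by Ball [2], and on $\mathbb R^d$ by Holroyd, Lyons and Soo [4]. The only earlier proof of Theorem 1 that I know is the one in [1]. Its main part is the construction of $f$ from (ii). After a reduction by the Borel isomorphism theorem, it goes through five auxiliary results, numbered here as in the arXiv version:

- a formula for the density of the image of $Q_n$ under a rule that deletes one point (Lemma 6);
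- a rule that deletes exactly one point and also extracts a spare uniform variable independent of the surviving points (Proposition 5);
- a second round of deletions, driven by the spare variable (Corollary 7);
- monotonicity properties of Poisson probabilities, proved with gamma integrals (Lemma 8);
- a coupling of $X$ and $Y$, obtained from those properties by stochastic domination between two auxiliary variables (Corollary 9).

Two proofs of Proposition 5 are given in [1]. One uses the "gasoline" lemma on the circle. The simpler one follows a suggestion of Brand [3]. It splits each point into three coordinates, which supply a sum modulo $n$, a ranking, and the spare variable.

### What is new

1. **All deletions are made in one step.** Lemma 3 below selects the retained subset, including its size, from a single sum modulo 1. Its verification is one conditioning. It replaces the first three results above, and needs no spare randomness, second round, or isomorphism theorem.

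2. **The thinning is built from (iii) instead of (ii).** Each inequality $(\mathrm B_n)$ then says exactly that one interval ends before another begins. This removes the last two results from the construction, and with them every use of the Poisson law. It yields Theorem 2, which is not in [1].

3. **The equivalence of (ii) and (iii) needs no calculus.** It is now separate from the construction, and follows by writing $X$ as $Y$ plus an independent Poisson variable.

Several ideas are borrowed. Choosing a rank by a modular sum is Brand's idea, as presented in [1]. Sums modulo 1 serve as random seeds in [4, Lemma 9 and Example 2]. Overlaying two partitions of an interval is the quantile coupling, which Ball [2] applied to thinning. The short necessity argument and the step from (iii) to (ii) are those of [1], and are included in full. No result of [1]–[4] is assumed.

## 2. Selecting a proper subset

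**Lemma 3.** *Let $n\ge1$, and let $w_0,\dots,w_{n-1}\ge0$ have sum $1$. There is a measurable map $h$ on the $n$-point subsets of $S$, with $h(\xi)\subseteq\xi$, that sends $Q_n$ to $\sum_{m<n}w_mQ_m$.*

*Proof.* Take Borel functions $t,u:S\to[0,1]$ that are independent and uniform under $\nu$. On the unit square, the two coordinates will do. In general, the first coordinate of a $\nu$-random point has a continuous distribution function. Applying that function to it gives a uniform variable, whose odd and even binary digits give $t$ and $u$.

Partition $[0,1)$ into intervals $W_K$, one for each proper subset $K\subsetneq\{1,\dots,n\}$, where $W_K$ has length $w_{|K|}\big/\binom n{|K|}$. Define $h(\xi)$ as follows.

> Rank the points of $\xi$ from $1$ to $n$ by their values of $t$. Compute $V=\sum_{x\in\xi}u(x) \bmod 1$. If $V\in W_K$, keep the points whose ranks are in $K$.

On the null set where two values of $t$ coincide, put $h(\xi)=\varnothing$. The map $h$ is measurable, since it is defined by finitely many Borel comparisons.

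Let $\xi=\{x_1,\dots,x_n\}$, with the $x_i$ independent of law $\nu$, and let $\sigma(i)$ be the rank of $x_i$. Fix $L\subsetneq\{1,\dots,n\}$ of size $m$, and put $\xi_L=\{x_i:i\in L\}$. Almost surely, $h(\xi)=\xi_L$ if and only if $V\in W_{\sigma(L)}$.

Pick $j\notin L$, and condition on $t(x_j)$ and on all $x_i$ with $i\neq j$. This fixes $\xi_L$, the ranking $\sigma$, and every summand of $V$ except $u(x_j)$. That summand is still uniform, hence so is $V$. The conditional probability that $h(\xi)=\xi_L$ is therefore the length of $W_{\sigma(L)}$, which is $w_m/\binom nm$. So for every measurable set $E$ of configurations,
$$\mathbb P\big(h(\xi)=\xi_L,\ \xi_L\in E\big)=\frac{w_m}{\binom nm}\,Q_m(E).$$
Summing over $L$ gives $\mathbb P(h(\xi)\in E)=\sum_{m<n}w_mQ_m(E)$. $\square$

## 3. Proof of Theorem 2

**Necessity.** Let $f$ be as in the theorem, and suppose that $p_n>q_n$. Let $E=\{\xi:|\xi|=n,\ f(\xi)=\xi\}$. Since $\Pi\in E$ implies $f(\Pi)\in E$,
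$$p_nQ_n(E)\le q_nQ_n(E),$$
and so $Q_n(E)=0$. Thus $f$ almost surely deletes a point when $|\Pi|=n$. Hence $|\Pi|\le n$ almost surely implies $|f(\Pi)|<n$, which gives $(\mathrm B_n)$.

**Sufficiency.** Put $r_n=p_n$ if $(\mathrm A_n)$ holds, and $r_n=0$ otherwise. Partition $[0,\,1-\sum_n r_n)$ in two ways, from left to right, into possibly empty half-open intervals $I_0,I_1,\dots$ and $J_0,J_1,\dots$ of lengths
$$|I_n|=p_n-r_n,\qquad |J_n|=q_n-r_n .$$
We define $f$ on $n$-point sets, for each $n$.

If $(\mathrm A_n)$ holds, keep all the points. In this case $I_n$ is empty.

Otherwise $r_n=0$ and $|I_n|=p_n>0$, and $(\mathrm B_n)$ holds. Subtracting $\sum_{j<n}r_j$ from both sides of $(\mathrm B_n)$ gives
$$|I_0|+\dots+|I_n|\le|J_0|+\dots+|J_{n-1}|.$$
Thus $I_n\subseteq J_0\cup\dots\cup J_{n-1}$. So $n\ge1$, and the weights $w_m=|I_n\cap J_m|/p_n$ for $m<n$ have sum $1$. Use the map of Lemma 3 with these weights.

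The law of $f(\Pi)$ is then
$$\sum_n r_nQ_n+\sum_n\sum_m|I_n\cap J_m|\,Q_m=\sum_m\big(r_m+|J_m|\big)Q_m=\sum_mq_mQ_m.\qquad\square$$

## 4. Proof of Theorem 1

Let $\alpha>\beta>0$ be the means of $X$ and $Y$. The ratio $p_n/q_n=e^{\beta-\alpha}(\alpha/\beta)^n$ starts below $1$ and increases to infinity. So there is an $N\ge0$ such that $(\mathrm A_n)$ holds exactly for $n\le N$.

**(i) $\Leftrightarrow$ (iii).** Condition (iii) says that every $n\ge1$ satisfies $(\mathrm A_n)$ or $(\mathrm B_n)$. Since $(\mathrm A_0)$ holds, this is the condition of Theorem 2.

**(iii) $\Rightarrow$ (ii).** Condition (ii) says that $(\mathrm A_k)$ and $(\mathrm B_{k+1})$ hold for some $k$. Under (iii), we can take $k=N$.

**(ii) $\Rightarrow$ (iii).** Let $k$ be as in (ii). Then $(\mathrm A_n)$ holds for all $n\le k$, so it suffices to prove $(\mathrm B_n)$ for all $n>k$. Realize $X$ as $Y+Z$, where $Z$ is Poisson with mean $\alpha-\beta$ and independent of $Y$. Then $(\mathrm B_n)$ says that $q_n$ is at most
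$$\mathbb P(Y\le n)-\mathbb P(X\le n)=\mathbb P(Y\le n<Y+Z)=\sum_{i=0}^n q_{n-i}\,\mathbb P(Z>i).$$
Dividing by $q_n$, we see that $(\mathrm B_n)$ is equivalent to
$$1\le\sum_{i=0}^n\frac{n(n-1)\cdots(n-i+1)}{\beta^{\,i}}\;\mathbb P(Z>i).$$
The right side increases with $n$. Hence $(\mathrm B_{k+1})$ implies $(\mathrm B_n)$ for all $n>k$. $\square$

**Remark.** The Euclidean structure of $S$ was used only to obtain a uniform random variable on $(S,\nu)$. The proof therefore applies unchanged to any standard Borel space with a finite nonzero non-atomic measure, which is the generality noted in [1, Remark 1].

## References

[1] O. Angel, A. E. Holroyd and T. Soo, Deterministic thinning of finite Poisson processes, *Proc. Amer. Math. Soc.* **139** (2011), 707–720. arXiv:0912.0047.

[2] K. Ball, Poisson thinning by monotone factors, *Electron. Comm. Probab.* **10** (2005), 60–69.

[3] M. Brand, *Using your Head is Permitted*, online puzzle column, March 2009; as cited in [1].

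[4] A. E. Holroyd, R. Lyons and T. Soo, Poisson splitting by factors, *Ann. Probab.* **39** (2011), 1938–1982. arXiv:0908.3409.

[5] J. F. C. Kingman, *Poisson Processes*, Oxford Studies in Probability 3, Oxford University Press, 1993.
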